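\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FA}{A_{\id}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
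\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\iv}[1]{[\![\,#1\,]\!]}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\vol}{Vol}

\title{On the size of all lower Bruhat intervals\\ in affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a convex geometry formula for the size of every lower Bruhat interval in every affine Weyl group. On each of finitely many explicit families, cut out by the Shi arrangement, this size is a fixed linear combination of the volumes of the faces of a permutohedron. This confirms a prediction of Castillo, de la Fuente, Libedinsky and Plaza. The size of an arbitrary interval is a piecewise quasi-polynomial on pairs of families, and we show that it need not be a polynomial.
\end{abstract}

\section{Introduction}

\subsection{Generalities}
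Castillo, de la Fuente, Libedinsky and Plaza \cite{CFLP} found that certain Bruhat intervals of an affine Weyl group are measured by convex geometry. Let $\lambda$ be a dominant coweight and let $\theta(\lambda)$ be the longest element of the corresponding double coset. They proved that $|[\id,\theta(\lambda)]|$ is a linear combination of the volumes of the faces of the permutohedron of $\lambda$, with coefficients independent of $\lambda$. They predicted that the group can be divided into parts, the elements $\theta(\lambda)$ forming one of them, so that a formula of this kind holds on each part.

Their sequel \cite{BOAT} treats the dominant elements in type $A$. It tiles their lower intervals by sets called paper boats and deduces a weighted lattice point formula. It also conjectures that both the tiling and the volume formula extend to the lowest two-sided Kazhdan--Lusztig cell in all types. The volume formula is proved there for the dominant elements of $\widetilde A_3$. More recently, Bogart, Castillo, de la Fuente and Plaza \cite{BCFP} characterized the linear combinations of face volumes by difference equations, as a tool for this conjecture. Explicit counts in type $\widetilde A_2$ go back to \cite{LP}.

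In this paper we prove the original prediction. There is no restriction on the type, on the cell, or on the distance to the walls.

\subsection{The \texorpdfstring{$\widetilde A_2$}{A2} case}
Write $\lambda=a\varpi_1^\vee+b\varpi_2^\vee$ with $a,b\geq0$. The hexagon $\conv(W_f\cdot\lambda)$, its two edges through $\lambda$, and the vertex $\lambda$ contain respectively
\[
N_{12}=\tfrac12(a^2+4ab+b^2+3a+3b+2),\qquad N_1=a+1,\qquad N_2=b+1,\qquad N_\emptyset=1
\]
points of $\lambda+\bbZ\Phi^\vee$. By \cite{CFLP} there are $6N_{12}$ elements below $\theta(\lambda)$. For the translation $t_\lambda$ the number is
\[
\begin{array}{rcll}
3a^2+12ab+3b^2-3a-3b&=&6N_{12}-12N_1-12N_2+18N_\emptyset&\text{if }a,b\geq1,\\[2pt]
3a^2+a&=&6N_{12}-8N_1+2N_\emptyset&\text{if }a\geq1,\ b=0,\\[2pt]
1&=&6N_{12}-5N_\emptyset&\text{if }a=b=0.
\end{array}
\]
(By Theorem \ref{thmA} below, the first line is determined by the values $12,30,30$ at $(1,1)$, $(2,1)$, $(1,2)$, and the second by the values $4,14$ at $a=1,2$.) The first formula fails for $b=0$, and the second fails for $a=0$. So the coefficients depend on the orientation of the alcove, and also on its position relative to the strips that contain the fundamental alcove. We will see that, in every type, they depend on nothing else.

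\subsection{Results}
Let $\Phi$ be an irreducible root system of rank $n$, with finite Weyl group $W_f$, coroot lattice $Q^\vee$ and coweight lattice $\Lambda^\vee$. Put $I_n=\{1,\dots,n\}$. We work in the extended affine Weyl group $W_e=\Lambda^\vee\rtimes W_f$, which contains the affine Weyl group $W_a=Q^\vee\rtimes W_f$. For $y\in W_e$ let
\[
\cI(y)=\{x\in W_e\mid x\leq y\}.
\]
If $y\in W_a$, this is the interval $[\id,y]$. Write $y=t_\nu u$ with $\nu\in\Lambda^\vee$ and $u\in W_f$. We call $u$ the \emph{linear part} of $y$, and we let $\lambda(y)$ be the dominant coweight in $W_f\cdot\nu$.

For each positive root, two parallel reflecting hyperplanes bound the strip that contains the fundamental alcove. These hyperplanes form the \emph{Shi arrangement}. It has $(h+1)^n$ regions, where $h$ is the Coxeter number \cite{Shi1}.

\begin{definition}
Two elements of $W_e$ belong to the same \emph{family} if they have the same linear part and their alcoves lie in the same Shi region. A family is \emph{full} if its region is contained in none of the above strips.
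\end{definition}

Thus $W_e$ is the disjoint union of at most $(h+1)^n|W_f|$ families. The alcoves of the full families form the lowest two-sided cell \cite{Shi2}. The elements $t_\lambda w_0$ with $\lambda$ dominant form one full family, and $t_\lambda w_0$ has the same alcove as $\theta(\lambda)$. For $J\subseteq I_n$ and $\lambda$ dominant, let $\mathsf F_J(\lambda)=\conv(W_J\cdot\lambda)$.

\begin{lettertheorem}[Lattice Formula]\label{thmA}
For every family $\cF$ there are integers $c_J^{\cF}$, with $c_{I_n}^{\cF}=|W_f|$, such that for every $y\in\cF$,
\[
|\cI(y)|=\sum_{J\subseteq I_n}c_J^{\cF}\,\bigl|\mathsf F_J(\lambda)\cap(\lambda+Q^\vee)\bigr|,\qquad \lambda=\lambda(y).
\]
\end{lettertheorem}

Our main result is the following. Here $\FA$ is the fundamental alcove.

\begin{lettertheorem}[Geometric Formula]\label{thmB}
For every family $\cF$ there are real numbers $\mu_J^{\cF}$, with $\mu^{\cF}_{I_n}=1/\vol(\FA)$, such that for every $y\in\cF$,
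\[
|\cI(y)|=\sum_{J\subseteq I_n}\mu_J^{\cF}\,\vol_{|J|}\bigl(\mathsf F_J(\lambda(y))\bigr).
\]
In particular, $|\cI(y)|$ is a polynomial in $\lambda(y)$ on each family. If $\cF$ is full, the coefficients are unique.
\end{lettertheorem}

For the family $\{t_\lambda w_0\}$ this is the main theorem of \cite{CFLP}. For the full families it gives the geometricity conjectured in \cite{BOAT}. It also covers every element outside the lowest cell.

We obtain the tiling as well. A full family has a natural parametrization $\lambda\mapsto y_{\cF}(\lambda)$ by the dominant coweights (Lemma \ref{lem:full}). Following \cite{BOAT}, define the \emph{paper boat}
\[
PB_{\cF}(\lambda)=\cI(y_{\cF}(\lambda))\setminus\bigcup_{\lambda'<\lambda}\cI(y_{\cF}(\lambda')),
\]
where $\lambda'$ runs over the dominant coweights below $\lambda$ in the dominance order.

\begin{lettertheorem}\label{thmC}
Let $\cF$ be a full family, in any type, and let $\lambda$ be a dominant coweight. Then
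\[
\cI(y_{\cF}(\lambda))=\bigsqcup_{\lambda'\leq\lambda}PB_{\cF}(\lambda').
\]
Moreover, $|PB_{\cF}(\lambda)|$ depends only on $\cF$ and on the $n$ numbers $\min\{2,(\lambda,\alpha_i)\}$.
\end{lettertheorem}

For dominant elements in type $A$, the paper \cite{BOAT} also compares the shapes of the tiles. Here we consider only their sizes.

Finally, it is asked in \cite{CFLP} whether polynomiality persists for the sets
\[
\cN(x)=\{z\in W_ax\mid z\not\geq x\},
\]
with a view to arbitrary intervals. It does after a further finite subdivision of the families, and such a subdivision cannot be avoided.

\begin{lettertheorem}\label{thmD}
\begin{enumerate}[(i)]
\item On each family, $|\cN(x)|$ is a piecewise quasi-polynomial in $\lambda(x)$. On each pair of families, $|[x,y]|$ is a piecewise quasi-polynomial in $(\lambda(x),\lambda(y))$.
\item In type $\widetilde A_3$, let $\lambda\leq\lambda'$ range over the dominant elements of $Q^\vee$. Then $|\cN(\theta(\lambda))|$ is not a polynomial in $\lambda$, and $|[\theta(\lambda),\theta(\lambda')]|$ is not a polynomial in $(\lambda,\lambda')$.
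\end{enumerate}
\end{lettertheorem}

Let us describe the proof of Theorems \ref{thmA} and \ref{thmB}. The elements of $\cI(y)$ with a given linear part are the lattice points of a polytope, cut out by inequalities whose normals are the conjugates of the fundamental weights. Within a family, the right-hand sides vary like those of the permutohedron of $\lambda(y)$. Both facts are closely related to Schremmer's description of the Bruhat order and of Demazure products \cite[Theorems 1.1 and 1.2]{Sch}. We give direct proofs in the form that we need.

These facts are not enough. The inequalities need not be tight, and the polytope may even be empty for some members of a family, so Ehrhart theory does not apply directly. The new ingredient is Theorem \ref{thm:IE}: the Brianchon--Gram inclusion--exclusion formula holds for these systems of inequalities nonetheless. After that, the lattice points can be counted as if the polytope were a deformation of a permutohedron.

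\medskip
\noindent\textbf{Perspectives:} The proof gives a finite procedure for computing the coefficients of any family, but we have no closed formulas for the lower ones. On a family with very few elements, Theorems \ref{thmA} and \ref{thmB} naturally say little. In particular, they give no efficient way of counting intervals in finite Weyl groups.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:infinity} we describe lower intervals by linear inequalities and prove the inclusion--exclusion formula. Theorems \ref{thmA}, \ref{thmB}, \ref{thmC} and \ref{thmD} are proved in Sections \ref{sec:lattice}, \ref{sec:geometric}, \ref{sec:boats} and \ref{sec:arbitrary}, respectively.

\section{Preliminaries}\label{sec:prelim}

We use standard facts on root systems and Coxeter groups from \cite{Bou,BB}. The symbol $\iv{\cdot}$ is $1$ if the enclosed statement is true and $0$ otherwise.

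\subsection{Affine Weyl groups}
Let $V$ be the Euclidean space spanned by the reduced crystallographic root system $\Phi$. Fix positive roots $\Phi^+$ and simple roots $\alpha_1,\dots,\alpha_n$, and let $C^+$ be the closed dominant chamber. The fundamental weights and coweights are defined by $(\varpi_i,\alpha_j^\vee)=(\varpi_i^\vee,\alpha_j)=\delta_{ij}$. Let $Q_+^\vee$ be the monoid generated by the simple coroots. For coweights, $\nu\leq\lambda$ means $\lambda-\nu\in Q^\vee_+$. For $J\subseteq I_n$ we denote by $W_J$, $\Phi_J$ and $Q_J^\vee$ the corresponding parabolic subgroup of $W_f$, root subsystem and coroot lattice. The longest element of $W_f$ is $w_0$.

By a \emph{hyperplane} we always mean one of the
\[
H_{\beta,k}=\{\xi\in V\mid(\xi,\beta)=k\},\qquad \beta\in\Phi,\ k\in\bbZ.
\]
The reflection in $H=H_{\beta,k}$ is $s_H=s_{\beta,k}=t_{k\beta^\vee}s_\beta$. As in \cite{CFLP}, the fundamental alcove is
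\[
\FA=\{\xi\in V\mid -1<(\xi,\alpha)<0\text{ for all }\alpha\in\Phi^+\}.
\]
Let $S$ be the set of reflections in its walls and let $\Omega$ be its stabilizer in $W_e$. For $y\in W_e$ put $A_y=y\FA$ and write $y=t_{y(0)}\bar y$ with $\bar y\in W_f$. The point $y(0)$ is a vertex of $A_y$, and the coset $W_ay=yW_a$ is determined by $y(0)$ modulo $Q^\vee$.

The length $\ell(y)$ is the number of hyperplanes that separate $A_y$ from $\FA$. The Bruhat order on $W_e$ is generated by the relations $s_Hx<x$, where $H$ separates $A_x$ from $\FA$. If $y=r_1\cdots r_l\,\sigma$ with $r_j\in S$, $\sigma\in\Omega$ and $l=\ell(y)$, then
\begin{equation}\label{eq:subword}
\cI(y)=\{\id,r_1\}\cdots\{\id,r_l\}\,\sigma .
\end{equation}
In particular, $|\cI(y)|$ depends only on the alcove $A_y$.

For $a\in W_a$ and $y\in W_e$, the \emph{Demazure product} $a*y$ is characterized by
\[
\cI(a)\,\cI(y)=\cI(a*y).
\]
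It is associative. For $s\in S$ we have $s*y=\max\{y,sy\}$ and $a*s=\max\{a,as\}$. The last rule shows that $a*y=ay'$ for some $y'\leq y$.

\subsection{Shi regions and families}
For $y\in W_e$ and $\beta\in\Phi$, define
\[
k(y,\beta)=\lfloor(\xi,\beta)\rfloor-\lfloor(\xi_0,\beta)\rfloor,\qquad \xi\in A_y,\ \xi_0\in\FA .
\]
This is the signed number of hyperplanes $H_{\beta,k}$ crossed on the way from $\FA$ to $A_y$. Hence $k(y,-\beta)=-k(y,\beta)$ and $\ell(y)=\sum_{\beta\in\Phi^+}|k(y,\beta)|$. Moreover,
\begin{equation}\label{eq:cocycle}
k(xy,\beta)=k(x,\beta)+k(y,\bar x^{-1}\beta),\qquad k(t_\nu y,\beta)=(\nu,\beta)+k(y,\beta).
\end{equation}

The Shi arrangement consists of $H_{\alpha,0}$ and $H_{\alpha,-1}$ for $\alpha\in\Phi^+$. Two alcoves $A_y$ and $A_{y'}$ lie in the same Shi region exactly when $k(y,\beta)$ and $k(y',\beta)$ have the same sign ($+$, $0$ or $-$) for all $\beta$. A family is full when no sign is $0$. Each Shi region lies in one Weyl chamber, and for $v\in W_f$,
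\begin{equation}\label{eq:chamber}
A_y\subset vC^+\quad\Longrightarrow\quad y(0)=v\lambda(y)\ \text{ and }\ k(y,\beta)\geq0\text{ for all }\beta\in v\Phi^+ .
\end{equation}
Thus an element $y$ of a given family is determined by $\lambda(y)$.

The next lemma is the well-known fact that Shi regions are the states of an automaton for reduced words; see \cite{HNW}.

\begin{lemma}\label{lem:automaton}
Suppose that $A_y$ and $A_{y'}$ lie in the same Shi region, and that $sy>y$ for some $s\in S$. Then $sy'>y'$, and $A_{sy}$ and $A_{sy'}$ lie in the same Shi region.
\end{lemma}

\begin{proof}
The walls of $\FA$ belong to the Shi arrangement, which gives the first claim. Since $\ell(sy)=\ell(s)+\ell(y)$, the two terms of $k(sy,\beta)=k(s,\beta)+k(y,\bar s^{-1}\beta)$ never have opposite signs. So their signs determine the sign of the sum. The same applies to $y'$.
\end{proof}

\begin{lemma}\label{lem:full}
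Let $\cF$ be a full family with linear part $u$ and with alcoves in $vC^+$. Define $\lambda_{\cF}\in\Lambda^\vee$ by $(\lambda_{\cF},\alpha_i)=1-k(u,v\alpha_i)$. Then $\cF$ consists of the elements
\[
y_{\cF}(\lambda)=t_{v(\lambda_{\cF}+\lambda)}\,u,\qquad\lambda\text{ a dominant coweight}.
\]
\end{lemma}

\begin{proof}
An element $y$ with linear part $u$ lies in $\cF$ if and only if $k(y,\beta)\geq1$ for all $\beta\in v\Phi^+$. The definition of $k$ gives $k(y,\beta+\beta')\geq k(y,\beta)+k(y,\beta')-1$ whenever $\beta$, $\beta'$ and $\beta+\beta'$ are roots. So it suffices to impose the condition for $\beta=v\alpha_i$. Now use \eqref{eq:cocycle}.
\end{proof}

\subsection{Polytopes and their volumes}
For a dominant coweight $\lambda$ and $J\subseteq I_n$, put
\[
N_J(\lambda)=|\mathsf F_J(\lambda)\cap(\lambda+Q^\vee)|,\qquad V_J(\lambda)=\vol_{|J|}(\mathsf F_J(\lambda)).
\]
We will use the following results, which are contained in \cite[Theorems A and B, Sections 4 and 6.1]{CFLP}.

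\begin{theorem}[\cite{CFLP}]\label{thm:source}
\begin{enumerate}[(i)]
\item Each $V_J$ is a homogeneous polynomial of degree $|J|$ in the variables $(\lambda,\alpha_j)$, $j\in J$. These polynomials are linearly independent.
\item There are real numbers $b_J$, with $b_{I_n}=1/(|W_f|\vol(\FA))$, such that $N_{I_n}(\lambda)=\sum_{J\subseteq I_n}b_JV_J(\lambda)$ for all dominant coweights $\lambda$.
\end{enumerate}
\end{theorem}

Let $\cP=\{v\varpi_i\mid v\in W_f,\ i\in I_n\}$. The \emph{Coxeter complex} $\Sigma$ consists of the subsets of $\cP$ of the form
\[
E(v,J)=\{v\varpi_i\mid i\notin J\},\qquad v\in W_f,\ J\subseteq I_n .
\]
The map $vW_J\mapsto E(v,J)$ is an inclusion-reversing bijection from the parabolic cosets to $\Sigma$. Each $E(v,\emptyset)$ is a basis of the lattice dual to $Q^\vee$.

\begin{lemma}\label{lem:cancel}
Let $J\subseteq I_n$, and let $\phi$ be a real function on the cosets $wW_K$ with $K\subseteq J$ and $w\in W_J$. Suppose that $\phi(wW_K)=\phi(\{w\})$ whenever $w$ is the longest element of $wW_K$. Then the sum of $(-1)^{|K|}\phi(wW_K)$ over all these cosets equals $\phi(\{\id\})$.
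\end{lemma}

\begin{proof}
The element $w$ is longest in $wW_K$ exactly when $K$ is contained in its right descent set $D(w)$. So the sum equals $\sum_{w}\phi(\{w\})\sum_{K\subseteq D(w)}(-1)^{|K|}$. The inner sum vanishes unless $w=\id$.
\end{proof}

\section{Lower intervals seen from infinity}\label{sec:infinity}

\subsection{Semi-infinite orders}
Fix $v\in W_f$. Write each hyperplane as $H_{\beta,k}$ with $\beta\in v\Phi^+$, and call $\{\xi\mid(\xi,\beta)>k\}$ its \emph{$v$-positive side}. A \emph{$v$-step} is a move from $x\in W_e$ to $s_Hx$, where $A_x$ lies on the $v$-positive side of $H$. We write $x'\preceq_v x$ if $x'$ is obtained from $x$ by a sequence of $v$-steps, and we put
\[
\langle b\rangle_v=\{x\in W_e\mid x\preceq_v b\}.
\]
A $v$-step moves the barycenter of the alcove by a negative multiple of a root in $v\Phi^+$, so $\preceq_v$ is a partial order. It is Lusztig's semi-infinite order \cite{Lus}. It is preserved by left multiplication by translations and by right multiplication by $\Omega$. The three lemmas of this subsection are known in substance, and we include their short proofs.

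For $s\in S$ the alcoves $A_b$ and $A_{bs}$ are adjacent, so $b$ and $bs$ differ by a $v$-step. Let $b\star s$ be the larger of the two.

\begin{lemma}\label{lem:lifting}
We have $\langle b\rangle_v\cup\langle b\rangle_v\,s=\langle b\star s\rangle_v$.
\end{lemma}

\begin{proof}
Only one hyperplane separates $A_x$ from $A_{xs}$. Hence, if $x\to x'$ is a $v$-step, then either $x'=xs$ or $xs\to x's$ is a $v$-step.

It follows first that the left-hand side is closed under $v$-steps. It contains $b\star s$, so it contains the right-hand side. It follows also that the set of those $x\in\langle b\star s\rangle_v$ with $xs\in\langle b\star s\rangle_v$ is closed under $v$-steps. This set contains $b\star s$. So the right-hand side is stable under right multiplication by $s$, and it contains $\langle b\rangle_v$.
\end{proof}

\begin{lemma}\label{lem:max}
For $y\in W_e$, the set $\cI(y)$ has a greatest element $y_v$ for the order $\preceq_v$. Moreover, $\langle y_v\rangle_v=\langle\id\rangle_v\,\cI(y)$.
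\end{lemma}

\begin{proof}
By \eqref{eq:subword} and Lemma \ref{lem:lifting}, we have $\langle\id\rangle_v\,\cI(y)=\langle y_v\rangle_v$ with $y_v=(\cdots(\id\star r_1)\cdots\star r_l)\,\sigma$. This element lies in $\cI(y)$, and $\cI(y)\subseteq\langle\id\rangle_v\,\cI(y)$.
\end{proof}

We write $\cI_v(y)=\langle y_v\rangle_v$. The next lemma is a form of the existence of the weight function of the quantum Bruhat graph; see \cite{Pos,Sch}.

\begin{lemma}\label{lem:cone}
Let $u\in W_f$ and $b\in W_e$. There is a unique $m\in b(0)+Q^\vee$ such that
\[
\{\nu\in\Lambda^\vee\mid t_\nu u\preceq_v b\}=m-vQ^\vee_+ .
\]
\end{lemma}

\begin{proof}
Uniqueness is clear. We first show that $m=b(0)$ works when $u=v$. A $v$-step in $H_{\beta,k}$, with $\beta\in v\Phi^+$, subtracts from $x(0)$ the vector $((x(0),\beta)-k)\beta^\vee$. This vector lies in $vQ_+^\vee$, which proves one inclusion.

For the other, note that $A_v\subset-vC^+$. So a minimal gallery from $A_{\bar b}$ to $A_v$ consists of $v$-steps, and hence $t_{b(0)}v\preceq_v b$. Next, let $\beta\in v\Phi^+$ and $x\in W_e$, and let $k$ be such that $k<(\xi,\beta)<k+1$ on $A_x$. Then $t_{-\beta^\vee}x=s_{\beta,k-1}s_{\beta,k}x$ is obtained from $x$ by two $v$-steps. This proves the other inclusion.

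Now let $u$ be arbitrary. If $a\in W_a$, $s\in S$ and $as\prec_v a$, then $t_\nu as\prec_v t_\nu a$ for all $\nu$. By Lemma \ref{lem:lifting},
\[
t_\nu as\preceq_v b\iff t_\nu a\preceq_v b\star s .
\]
Take $\gamma\in Q^\vee\cap vC^+$ far from the walls of $vC^+$. A minimal gallery from $A_{t_\gamma v}$ to $A_u$ consists of $v$-steps. Applying the last equivalence along this gallery, we find $b'\in bW_a$ such that, for all $\nu$, the relation $t_\nu u\preceq_v b$ is equivalent to $t_{\nu+\gamma}v\preceq_v b'$. So $m=b'(0)-\gamma$ works.
\end{proof}

\subsection{Moving the viewpoint}
We will compare the sets $\cI_v(y)$ for different $v$ by approximating them from points at finite distance. For $z\in W_a$, write $x\leq^z x'$ if $z^{-1}x\leq z^{-1}x'$. This order is generated by the relations $s_Hx<^z x$, where $H$ separates $A_x$ from $A_z$. Put $y^z=z\,(z^{-1}*y)$ and
\[
\cI^z(y)=\{x\mid x\leq^z y^z\}=z\,\cI(z^{-1})\,\cI(y).
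\]
Then $y^z\in\cI(y)\subseteq\cI^z(y)$, so $y^z$ is the greatest element of $\cI(y)$ for $\leq^z$. Also $\cI^{\id}(y)=\cI(y)$.

We say that $z$ is \emph{deep in $-vC^+$} if $A_z$ lies in this chamber, sufficiently far from its walls. Such an alcove is on the $v$-negative side of any finite set of hyperplanes given in advance.

\begin{lemma}\label{lem:approx}
\begin{enumerate}[(i)]
\item If $A_z\subset-vC^+$, then $\cI^z(y)\subseteq\cI_v(y)$.
\item If $x\in\cI_v(y)$, then $x\in\cI^z(y)$ for all $z$ deep in $-vC^+$.
\item We have $y^z=y_v$ for all $z$ deep in $-vC^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:chamber}, a minimal gallery from $A_z$ to $\FA$ is increasing for $\preceq_v$. By Lemma \ref{lem:lifting}, $\langle z\rangle_v\,\cI(z^{-1})=\langle\id\rangle_v$. Multiply on the right by $\cI(y)$ and use Lemma \ref{lem:max}.

(ii) and (iii). A relation $x\preceq_v x'$ involves finitely many hyperplanes, so it implies $x\leq^z x'$ for deep $z$. Apply this to $x\preceq_v y_v$ for (ii), and to the finitely many relations $w\preceq_v y_v$ with $w\leq y$ for (iii).
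\end{proof}

\begin{lemma}\label{lem:move}
Let $x,y\in W_e$ and $z,z'\in W_a$. Suppose that no hyperplane has $A_z$ and $A_x$ on one side, and $A_{z'}$ and $\FA$ on the other. If $x\in\cI^z(y)$, then $x\in\cI^{z'}(y)$.
\end{lemma}

\begin{proof}
The hypothesis is inherited by consecutive alcoves of a minimal gallery from $A_z$ to $A_{z'}$. So we may assume that $z'=zs$ with $s\in S$. Let $H$ be the common wall.

Suppose that $\FA$ is on the same side of $H$ as $A_z$. Then $sz^{-1}>z^{-1}$, so $s\,\cI(z^{-1})\subseteq\cI(sz^{-1})$. Therefore $\cI^z(y)\subseteq\cI^{z'}(y)$.

Otherwise, both $\FA$ and $A_x$ are on the same side of $H$ as $A_{z'}$. Put $a=(z')^{-1}$, so that $z^{-1}=sa$. Then $sa>a$ and $sax>ax$. By assumption,
\[
sax\in\cI(sa)\,\cI(y)=\cI(a*y)\cup s\,\cI(a*y).
\]
In either case $ax\in\cI(a*y)$, which means that $x\in\cI^{z'}(y)$.
\end{proof}

For $v\in W_f$ and $J\subseteq I_n$, define
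\[
\cI_{v,J}(y)=\bigcup_{\gamma\in vQ_J^\vee}t_\gamma\,\cI_v(y).
\]

\begin{prop}\label{prop:key}
Let $x,y\in W_e$, $v\in W_f$ and $J\subseteq I_n$.
\begin{enumerate}[(i)]
\item The set $\cI_{v,J}(y)$ depends only on $y$ and on the coset $vW_J$.
\item If $k(x,\beta)\leq0$ for all $\beta\in v\Phi_J^+$, then $x\in\cI_{v,J}(y)$ if and only if $x\in\cI_v(y)$.
\item If $A_x\subset vC^+$, then $x\in\cI_v(y)$ if and only if $x\leq y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Psi=v\Phi_J$, and let $W_\Psi$ be the group generated by the reflections $s_{\beta,k}$ with $\beta\in\Psi$ and $k\in\bbZ$. Call a hyperplane $H_{\beta,k}$ \emph{transversal} if $\beta\notin\Psi$, and call a $v$-step transversal if its hyperplane is. The set $v(\Phi^+\setminus\Phi_J)$ depends only on $vW_J$ and is stable under $vW_Jv^{-1}$. Hence the positive side of a transversal hyperplane depends only on $vW_J$, and left multiplication by $W_\Psi$ takes transversal steps to transversal steps.

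(i) Let $\mathcal J$ be the smallest set that contains $\cI(y)$ and is closed under transversal steps and under left multiplication by $W_\Psi$. It depends only on $y$ and $vW_J$. We claim that $\mathcal J=\cI_{v,J}(y)$.

A $v$-step that is not transversal is a multiplication by an element of $W_\Psi$, and $t_\gamma\in W_\Psi$ for $\gamma\in vQ^\vee_J$. So $\cI_{v,J}(y)\subseteq\mathcal J$. Conversely, $\cI_{v,J}(y)$ contains $\cI(y)$ and is closed under $v$-steps. For $\beta\in v\Phi_J^+$ and any $w\in W_e$ we have
\[
s_{\beta,k}w=t_{(k-k')\beta^\vee}s_{\beta,k'}w,
\]
and $w\to s_{\beta,k'}w$ is a $v$-step for $k'\ll0$. So $\cI_{v,J}(y)$ is also stable under $W_\Psi$. This proves the claim.

(ii) Let $x\in\mathcal J$. Since $W_\Psi$ preserves transversal steps, $x$ is obtained by transversal steps from an element $gw$, where $g\in W_\Psi$ and $w\leq y$. Pick $\xi\in A_w$, and choose $v'\in vW_J$ such that $(\xi-g\xi,\beta)\geq0$ for all $\beta\in v'\Phi_J^+$.

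The group $W_\Psi$ acts simply transitively on the regions of the arrangement of non-transversal hyperplanes. Take a minimal gallery of these regions from the one containing $\xi$ to the one containing $g\xi$. It crosses hyperplanes $H_1,\dots,H_r$ in this order, each from its $v'$-positive side, and $s_{H_r}\cdots s_{H_1}=g$. Thus
\[
w\to s_{H_1}w\to\cdots\to s_{H_r}\cdots s_{H_1}w=gw
\]
is a sequence of $v'$-steps. Transversal $v$-steps are also $v'$-steps, so $x\in\cI_{v'}(y)$.

Now take $z$ deep in $-v'C^+$ and $z'$ deep in $-vC^+$. By Lemma \ref{lem:approx}(ii), $x\in\cI^z(y)$. Let $H$ be one of the finitely many hyperplanes that separate $A_x$ from $\FA$. If $H$ is transversal, then $A_z$ and $A_{z'}$ are on the same side of $H$. If it is not, then the hypothesis on $x$ puts $A_x$ on the $v$-negative side of $H$, together with $A_{z'}$. So Lemma \ref{lem:move} applies, and $x\in\cI^{z'}(y)\subseteq\cI_v(y)$. The converse implication is trivial.

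(iii) Let $x\in\cI_v(y)$ and take $z$ deep in $-vC^+$, so that $x\in\cI^z(y)$. By \eqref{eq:chamber}, no hyperplane separates $\FA$ from both $A_x$ and $A_z$. Lemma \ref{lem:move} with $z'=\id$ gives $x\leq y$. The converse is Lemma \ref{lem:max}.
\end{proof}

\subsection{The inclusion--exclusion formula}
Fix $y\in W_e$ and $u\in W_f$. For each $v\in W_f$, let $m_v\in y(0)+Q^\vee$ be given by Lemma \ref{lem:cone} with $b=y_v$. Then
\[
\{\nu\mid t_\nu u\in\cI_{v,J}(y)\}=m_v-vQ_+^\vee+vQ_J^\vee .
\]
For $J=I_n\setminus\{i\}$, the maximum of $(v\varpi_i,\cdot)$ on this set is $(v\varpi_i,m_v)$. By Proposition \ref{prop:key}(i), this number depends only on the vector $v\varpi_i$. We may therefore define
\[
h_{u,y}\colon\cP\to\bbR,\qquad h_{u,y}(v\varpi_i)=(v\varpi_i,m_v).
\]
Note that $h_{u,y}(p)\in(p,y(0))+\bbZ$ for all $p\in\cP$. For $\nu\in y(0)+Q^\vee$ we obtain
\begin{equation}\label{eq:ineq}
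t_\nu u\in\cI_{v,J}(y)\iff (p,\nu)\leq h_{u,y}(p)\ \text{ for all }p\in E(v,J).
\end{equation}
For other coweights $\nu$, the element $t_\nu u$ lies neither in $\cI_{v,J}(y)$ nor in $\cI(y)$.

\begin{theorem}\label{thm:IE}
For all $y\in W_e$, $u\in W_f$ and $\nu\in y(0)+Q^\vee$,
\[
\iv{t_\nu u\leq y}=\sum_{E\in\Sigma}(-1)^{n-|E|}\,\iv{(p,\nu)\leq h_{u,y}(p)\text{ for all }p\in E}.
\]
\end{theorem}

\begin{proof}
Put $x=t_\nu u$, and let $vC^+$ be the chamber containing $A_x$. By Proposition \ref{prop:key}(i) we may define $\phi(wW_K)=\iv{x\in\cI_{vw,K}(y)}$. By \eqref{eq:ineq}, the right-hand side of the theorem is the sum of $(-1)^{|K|}\phi(wW_K)$ over all parabolic cosets of $W_f$.

Suppose that $w$ is the longest element of $wW_K$. Then $w\Phi_K^+\subseteq-\Phi^+$, so \eqref{eq:chamber} gives $k(x,\beta)\leq0$ for all $\beta\in vw\Phi_K^+$. By Proposition \ref{prop:key}(ii), $\phi(wW_K)=\phi(\{w\})$. By Lemma \ref{lem:cancel}, the sum equals $\iv{x\in\cI_v(y)}$. This is $\iv{x\leq y}$ by Proposition \ref{prop:key}(iii).
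\end{proof}

\subsection{Variation within a family}
For any $\lambda\in\Lambda^\vee$ define $h_\lambda\colon\cP\to\bbR$ by
\[
h_\lambda(v\varpi_i)=(\varpi_i,\lambda).
\]
It depends additively on $\lambda$. If $\lambda$ is dominant, it is the support function of $\conv(W_f\cdot\lambda)$.

\begin{prop}\label{prop:linear}
For every family $\cF$ and every $u\in W_f$, there is a function $f_u^{\cF}\colon\cP\to\bbZ$ such that
\[
h_{u,y}=f_u^{\cF}+h_{\lambda(y)}\qquad\text{for all }y\in\cF .
\]
\end{prop}

\begin{proof}
The function $h_{u,y}-h_{\lambda(y)}$ is integer-valued, because $W_f\cdot\lambda(y)\subseteq y(0)+Q^\vee$. Let $y,y'\in\cF$ and $\eta=\lambda(y')-\lambda(y)$. Since translations preserve $\preceq_v$, it suffices to prove that
\begin{equation}\label{eq:tops}
y'_v=t_{v\eta}\,y_v\qquad\text{for all }v\in W_f .
\end{equation}
Let $v_1C^+$ be the chamber containing the alcoves of $\cF$. By \eqref{eq:chamber}, $y'=t_{v_1\eta}\,y$.

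Take $z$ deep in $-vC^+$. Compute $z^{-1}*y$ and $z^{-1}*y'$ by multiplying on the left, one letter of a reduced word for $z^{-1}$ at a time. By Lemma \ref{lem:automaton}, the same letters increase the length in both computations. So there is $a\in W_a$ with
\[
z^{-1}*y=ay,\qquad z^{-1}*y'=ay',\qquad \ell(ay)=\ell(a)+\ell(y).
\]
Put $g=za$. By Lemma \ref{lem:approx}(iii), $y_v=gy$ and $y'_v=gy'$. In particular, $g$ does not depend on the deep element $z$, and
\[
y'_v=t_{\bar gv_1\eta}\,y_v .
\]

It remains to show that $\bar gv_1\eta=v\eta$. Since $\ell(ay)=\ell(a)+\ell(y)$, every hyperplane that separates $A_a$ from $A_{ay}$ has $\FA$ on the side of $A_a$. Applying $z$, we see that every hyperplane that separates $A_g$ from $A_{gy}$ has $A_z$ on the side of $A_g$. These hyperplanes form a finite set independent of $z$. As $z$ is deep, $A_g$ is on the $v$-negative side of each of them. By \eqref{eq:cocycle}, this says that
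\[
k(y,\beta)\geq0\qquad\text{for all }\beta\in v_2\Phi^+,\quad\text{where }v_2=\bar g^{-1}v .
\]
The same inequality holds on $v_1\Phi^+$, by \eqref{eq:chamber}.

Let $\beta$ be a root such that $H_{\beta,0}$ separates $v_1C^+$ from $v_2C^+$. The two inequalities force $k(y,\beta)=0$. Then $k(y',\beta)=0$ as well, since the Shi region is the same. By \eqref{eq:cocycle}, $(v_1\eta,\beta)=0$. The element $v_2v_1^{-1}$ is a product of reflections in such roots, namely those crossed by a minimal gallery from $v_1C^+$ to $v_2C^+$. So it fixes $v_1\eta$. Hence $v_1\eta=v_2\eta$ and $\bar gv_1\eta=v\eta$, which proves \eqref{eq:tops}.
\end{proof}

As a by-product, the Bruhat order between two families is a shifted dominance order. This is a version of Schremmer's criterion \cite{Sch}.

\begin{cor}\label{cor:criterion}
For any two families $\cF$ and $\cF'$ there is $d(\cF,\cF')\in Q^\vee$ such that, for $x\in\cF$ and $y\in\cF'$,
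\[
x\leq y\iff\lambda(x)+d(\cF,\cF')\leq\lambda(y).
\]
\end{cor}

\begin{proof}
Let $\cF$ have linear part $u$ and alcoves in $vC^+$, so that $x=t_{v\lambda(x)}u$. By Proposition \ref{prop:key}(iii), equation \eqref{eq:ineq} and Proposition \ref{prop:linear}, we have $x\leq y$ if and only if $\lambda(y)-\lambda(x)\in Q^\vee$ and
\[
(\varpi_i,\lambda(x))\leq f_u^{\cF'}(v\varpi_i)+(\varpi_i,\lambda(y))\qquad\text{for all }i\in I_n .
\]
Take $d(\cF,\cF')=-\sum_if_u^{\cF'}(v\varpi_i)\,\alpha_i^\vee$.
\end{proof}

\section{Lattice Formula}\label{sec:lattice}

We now sum the right-hand side of Theorem \ref{thm:IE} over $\nu$. This amounts to counting the lattice points of a virtual polytope in the sense of \cite{PK}, or to computing the Euler characteristic of a line bundle on the toric variety of Weyl chambers \cite{Ful}. The properties that we need are familiar in those settings, and we prove them directly.

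Call a function $h\colon\cP\to\bbR$ \emph{admissible} if there is $\kappa\in\Lambda^\vee$ such that $h(p)-(p,\kappa)\in\bbZ$ for all $p$. The coset $\cL(h)=\kappa+Q^\vee$ is then determined by $h$. Admissible functions form a group. This group contains $h_\lambda$ and $h_{u,y}$, with $\cL(h_\lambda)=\lambda+Q^\vee$ and $\cL(h_{u,y})=y(0)+Q^\vee$. It also contains each $\kappa\in\Lambda^\vee$, regarded as the function $p\mapsto(p,\kappa)$.

For $G\in\Sigma$, $h$ admissible and $\nu\in\cL(h)$, define
\[
\Gamma_G(h,\nu)=\iv{(p,\nu)=h(p)\ \ \forall p\in G}\sum_{G\subseteq E\in\Sigma}(-1)^{n-|E|}\,\iv{(p,\nu)\leq h(p)\ \ \forall p\in E}.
\]
We set $\Gamma_G=0$ if $G\notin\Sigma$. Let $\delta_q$ be the indicator function of $q\in\cP$. Comparing term by term, we get
\begin{align}
\Gamma_G(h+\kappa,\nu+\kappa)&=\Gamma_G(h,\nu)&&\text{for }\kappa\in\Lambda^\vee,\label{eq:translate}\\
\Gamma_G(h,\nu)-\Gamma_G(h-\delta_q,\nu)&=\Gamma_{G\cup\{q\}}(h,\nu)&&\text{for }q\in\cP\setminus G.\label{eq:difference}
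\end{align}
The second identity uses that $h(q)-(q,\nu)$ is an integer.

The following lemma is the Brianchon--Gram formula for the faces of a permutohedron, including the degenerate ones.

\begin{lemma}\label{lem:BG}
Let $\lambda$ be a dominant coweight and $G=E(v,J)$. Then $\Gamma_G(h_\lambda,\nu)=\iv{\nu\in v\,\mathsf F_J(\lambda)}$ for all $\nu\in\lambda+Q^\vee$.
\end{lemma}

\begin{proof}
By symmetry we may take $v=\id$. Both sides vanish unless $\nu\in\lambda+Q_J^\vee$, and both are $W_J$-invariant. So we may assume that $\nu\in\lambda+Q^\vee_J$ and that $(\nu,\alpha_j)\geq0$ for all $j\in J$. For such $\nu$, it is standard that $\nu\in\mathsf F_J(\lambda)$ if and only if $\nu\leq\lambda$.

The faces $E\supseteq G$ are the $E(w,K)$ with $K\subseteq J$ and $w\in W_J$. Write $\lambda-w^{-1}\nu=\sum_{j\in J}a_j\alpha_j^\vee$. The bracket attached to $E(w,K)$ is
\[
\phi(wW_K)=\iv{a_j\geq0\text{ for all }j\in J\setminus K}.
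\]
Suppose that $w$ is longest in $wW_K$ and that $\phi(wW_K)=1$. For $i\in K$ we have $(w^{-1}\nu,\alpha_i)\leq0$, and hence
\[
\Bigl(\sum_{j\in K}a_j\alpha_j^\vee,\ \alpha_i\Bigr)=(\lambda-w^{-1}\nu,\alpha_i)-\sum_{j\in J\setminus K}a_j(\alpha_j^\vee,\alpha_i)\geq0 .
\]
The inverse of the Cartan matrix of $\Phi_K$ has non-negative entries, so $a_j\geq0$ for $j\in K$ too. Therefore $\phi(wW_K)=\phi(\{w\})$ whenever $w$ is longest in $wW_K$. Lemma \ref{lem:cancel} gives $\Gamma_G(h_\lambda,\nu)=\phi(\{\id\})=\iv{\nu\leq\lambda}$.
\end{proof}

\begin{prop}\label{prop:virtual}
Let $G\in\Sigma$ and let $f$ be admissible.
\begin{enumerate}[(i)]
\item The function $\Gamma_G(f,\cdot)$ has finite support, so we may define $\chi_G(f)=\sum_{\nu\in\cL(f)}\Gamma_G(f,\nu)$.
\item There are integers $c_E$, for $G\subseteq E\in\Sigma$, with $c_G=1$, such that
\[
\chi_G(f+h)=\sum_{E\supseteq G}c_E\,\chi_E(h)\qquad\text{for every admissible }h.
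\]
\end{enumerate}
\end{prop}

\begin{proof}
We use descending induction on $|G|$. Since $G$ is part of a basis of the lattice dual to $Q^\vee$, there is $\kappa\in\Lambda^\vee$ such that $f-\kappa$ is integer-valued and vanishes on $G$. By \eqref{eq:translate} we may replace $f$ by $f-\kappa$. Then $f$ is reached from $0$ by finitely many steps $\pm\delta_q$ with $q\notin G$. By \eqref{eq:difference},
\[
\Gamma_G(f+h,\cdot)-\Gamma_G(h,\cdot)=\sum_{j}\pm\,\Gamma_{G\cup\{q_j\}}(f_j+h,\cdot).
\]
Here the sum is finite, and the signs, the elements $q_j\notin G$ and the integer-valued functions $f_j$ do not depend on $h$. All its terms vanish if $|G|=n$.

By Lemma \ref{lem:BG} with $\lambda=0$, the function $\Gamma_G(0,\cdot)$ is supported at the origin. So (i) follows by taking $h=0$ and using the inductive hypothesis. With (i) known for all admissible functions, (ii) follows by summing over $\nu$ and using the inductive hypothesis again.
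\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Theorem \ref{thm:IE} says that $\Gamma_\emptyset(h_{u,y},\nu)=\iv{t_\nu u\leq y}$. Together with Proposition \ref{prop:linear}, this gives, for all $y\in\cF$,
\begin{equation}\label{eq:count}
|\cI(y)|=\sum_{u\in W_f}\chi_\emptyset(h_{u,y})=\sum_{u\in W_f}\chi_\emptyset\bigl(f_u^{\cF}+h_{\lambda(y)}\bigr).
\end{equation}
Apply Proposition \ref{prop:virtual}(ii) to each $f_u^{\cF}$. This writes $|\cI(y)|$ as a combination of the numbers $\chi_E(h_{\lambda(y)})$, with integer coefficients that depend only on $\cF$. The coefficient of $E=\emptyset=E(\id,I_n)$ is $|W_f|$. By Lemma \ref{lem:BG}, $\chi_{E(v,J)}(h_{\lambda(y)})=N_J(\lambda(y))$. Collecting the terms with the same $J$ finishes the proof.
\end{proof}

\section{Geometric Formula}\label{sec:geometric}

\begin{lemma}\label{lem:NV}
For each $J\subseteq I_n$ there are real numbers $b_{J,K}$ such that $N_J(\lambda)=\sum_{K\subseteq J}b_{J,K}V_K(\lambda)$ for all dominant coweights $\lambda$.
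\end{lemma}

\begin{proof}
The case $J=\emptyset$ is trivial. Suppose that $J$ is connected in the Dynkin diagram. The orthogonal projection $\lambda_J$ of $\lambda$ to the span of $\Phi_J$ is a dominant coweight of $\Phi_J$, and $W_J$ fixes $\lambda-\lambda_J$. Translation by $\lambda_J-\lambda$ takes $\mathsf F_K(\lambda)$ to $\conv(W_K\cdot\lambda_J)$ for every $K\subseteq J$. It takes the points of $\lambda+Q^\vee$ in $\mathsf F_J(\lambda)$ to the points of $\lambda_J+Q_J^\vee$ in $\conv(W_J\cdot\lambda_J)$. So the claim is Theorem \ref{thm:source}(ii) for $\Phi_J$.

In general, let $J_1,\dots,J_r$ be the connected components of $J$. The polytope $\mathsf F_J(\lambda)-\lambda$ and the lattice $Q_J^\vee$ are the orthogonal products of the corresponding objects for $J_1,\dots,J_r$. Hence $N_J=\prod_aN_{J_a}$, and $V_K=\prod_aV_{K\cap J_a}$ for $K\subseteq J$. Multiply the formulas for the components.
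\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Substitute Lemma \ref{lem:NV} in Theorem \ref{thmA}. Only $N_{I_n}$ contributes to $V_{I_n}$, so $\mu_{I_n}^{\cF}=|W_f|\,b_{I_n}=1/\vol(\FA)$. Polynomiality follows from Theorem \ref{thm:source}(i).

If $\cF$ is full, then by Lemma \ref{lem:full} the coweights $\lambda(y)$ with $y\in\cF$ form a translate of the set of dominant coweights. No non-zero polynomial vanishes on such a set. Uniqueness then follows from the linear independence of the $V_J$.
\end{proof}

\begin{remark}
For a full family, the conjecture of \cite{BOAT} uses the parameter $\lambda$ of $y_{\cF}(\lambda)$, which is $\lambda(y)-\lambda_{\cF}$. Both theorems also hold for this parameter, with other coefficients. Indeed, in \eqref{eq:count} it suffices to apply Proposition \ref{prop:virtual}(ii) to the admissible functions $f_u^{\cF}+h_{\lambda_{\cF}}$ instead of $f_u^{\cF}$.
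\end{remark}

\section{Paper boats}\label{sec:boats}

Fix a full family $\cF$ and abbreviate $\cI_\lambda=\cI(y_{\cF}(\lambda))$. For \emph{every} $\lambda\in\Lambda^\vee$ define
\[
\psi(\lambda)=\sum_{u\in W_f}\chi_\emptyset\bigl(f_u^{\cF}+h_{\lambda_{\cF}}+h_\lambda\bigr).
\]
By \eqref{eq:count}, $\psi(\lambda)=|\cI_\lambda|$ when $\lambda$ is dominant. Let $\nabla_i\psi(\lambda)=\psi(\lambda)-\psi(\lambda-\alpha_i^\vee)$. The next property is the one used in \cite{BCFP} to characterize combinations of face volumes.

\begin{lemma}\label{lem:nabla}
The function $\nabla_i\psi$ is invariant under translation by $\varpi_i^\vee$.
\end{lemma}

\begin{proof}
Let $h$ be admissible. The number $\chi_{\{q\}}(h)$ depends only on the restriction of $h$ to the set $\mathrm{St}(q)=\{p\mid\{p,q\}\in\Sigma\}$. For $q=v\varpi_i$, this set consists of the vectors $vw\varpi_j$ with $w\in W_{I_n\setminus\{i\}}$ and $j\in I_n$. It meets $W_f\cdot\varpi_i$ only in $q$. Since $h_{\alpha_i^\vee}=\sum_{q\in W_f\cdot\varpi_i}\delta_q$, repeated use of \eqref{eq:difference} gives
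\[
\chi_\emptyset(h)-\chi_\emptyset(h-h_{\alpha_i^\vee})=\sum_{q\in W_f\cdot\varpi_i}\chi_{\{q\}}(h).
\]
On $\mathrm{St}(v\varpi_i)$ the function $h_{\varpi_i^\vee}$ agrees with $p\mapsto(p,v\varpi_i^\vee)$, because $W_{I_n\setminus\{i\}}$ fixes $\varpi_i^\vee$. By \eqref{eq:translate}, no term on the right changes when $h_{\varpi_i^\vee}$ is added to $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\lambda$ and $\lambda'$ be dominant and congruent modulo $Q^\vee$. Let $\lambda\wedge\lambda'$ be their coordinatewise minimum in the basis of simple coroots. It is again dominant, as observed in \cite{Ste}. Indeed, if its $i$-th coordinate is that of $\lambda$, say, then $(\lambda\wedge\lambda',\alpha_i)\geq(\lambda,\alpha_i)\geq0$.

By Corollary \ref{cor:criterion}, for each $x\in W_e$ there is $\kappa\in\Lambda^\vee$ such that $x\in\cI_\lambda$ if and only if $\kappa\leq\lambda$. Therefore
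\begin{equation}\label{eq:meet}
\cI_\lambda\cap\cI_{\lambda'}=\cI_{\lambda\wedge\lambda'} .
\end{equation}
Only finitely many dominant coweights lie below a given one. So for each $x\in\cI_\lambda$ there is a least dominant $\lambda'$ with $x\in\cI_{\lambda'}$, and $x$ lies in the paper boat of this $\lambda'$ and in no other. This proves the tiling.

Now fix $\lambda$, and let $D=\{i\mid(\lambda,\alpha_i)\geq2\}$. The coweight $\lambda-\alpha_i^\vee$ is dominant for $i\in D$. Let $B$ be the finite set of non-zero $b\in Q_+^\vee\cap Q^\vee_{I_n\setminus D}$ such that $\lambda-b$ is dominant. For $b\in Q_+^\vee\cap Q^\vee_{I_n\setminus D}$, the inequalities $(\lambda-b,\alpha_i)\geq0$ with $i\in D$ hold automatically. Hence both $D$ and $B$ depend only on the numbers $\min\{2,(\lambda,\alpha_i)\}$.

Every dominant $\lambda'<\lambda$ either satisfies $\lambda'\leq\lambda-\alpha_i^\vee$ for some $i\in D$, or equals $\lambda-b$ for some $b\in B$. For $B'\subseteq B$, let $b(B')$ be the coordinatewise maximum of $B'$ in the basis of simple coroots, with $b(\emptyset)=0$. Inclusion--exclusion and \eqref{eq:meet} give
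\begin{align*}
|PB_{\cF}(\lambda)|&=\sum_{B'\subseteq B}\ \sum_{D'\subseteq D}(-1)^{|B'|+|D'|}\,\psi\Bigl(\lambda-b(B')-\sum_{i\in D'}\alpha_i^\vee\Bigr)\\
&=\sum_{B'\subseteq B}(-1)^{|B'|}\Bigl(\prod_{i\in D}\nabla_i\Bigr)\psi\,\bigl(\lambda-b(B')\bigr).
\end{align*}
The operators $\nabla_i$ commute with each other and with translations. By Lemma \ref{lem:nabla}, the last expression does not change when we add to $\lambda$ an integer combination of the $\varpi_i^\vee$ with $i\in D$. Two dominant coweights with the same numbers $\min\{2,(\lambda,\alpha_i)\}$ differ by such a combination.
\end{proof}

\section{Arbitrary intervals}\label{sec:arbitrary}

A function on $\bbZ_{\geq0}^d$ is a \emph{piecewise quasi-polynomial} if its domain can be split into finitely many sets, each defined by rational linear inequalities and congruences, so that it is a polynomial on each set. We use the following theorem of Woods \cite{Woo}. If $X\subseteq\bbZ_{\geq0}^d\times\bbZ_{\geq0}^e$ is defined by a Boolean combination of such inequalities and congruences, and has finite fibers over $\bbZ_{\geq0}^d$, then the size of the fiber is a piecewise quasi-polynomial.

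\begin{proof}[Proof of Theorem \ref{thmD}]
(i) For a family $\mathcal G$, the set $\lambda(\mathcal G)=\{\lambda(z)\mid z\in\mathcal G\}$ is defined in $\Lambda^\vee$ by linear inequalities, by \eqref{eq:cocycle} and \eqref{eq:chamber}. For $x\in\cF$ and $y\in\cF'$, Corollary \ref{cor:criterion} gives
\begin{align*}
|[x,y]|&=\sum_{\mathcal G}\bigl|\{\nu\in\lambda(\mathcal G)\mid \lambda(x)+d(\cF,\mathcal G)\leq\nu\leq\lambda(y)-d(\mathcal G,\cF')\}\bigr|,\\
|\cN(x)|&=\sum_{\mathcal G}\bigl|\{\nu\in\lambda(\mathcal G)\cap(\lambda(x)+Q^\vee)\mid \lambda(x)+d(\cF,\mathcal G)\not\leq\nu\}\bigr|.
\end{align*}
The sets in the second line are finite, because $\Phi$ is irreducible and so an upper bound on one $(\varpi_i,\nu)$ confines a dominant $\nu$ to a simplex. The theorem of Woods applies to each summand.

(ii) For dominant $\lambda\in Q^\vee$ we have $\theta(\lambda)=t_\lambda w_0$. Put
\[
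U(\lambda)=\{\xi\in C^+\mid(\varpi_i,\xi)<(\varpi_i,\lambda)\text{ for some }i\}.
\]
There are finitely many shifts $d(\cF,\mathcal G)$, and each regular dominant element of $Q^\vee$ equals $\lambda(z)$ for exactly $|W_f|^2$ elements $z\in W_a$. So, as $r\to\infty$,
\[
|\cN(\theta(r\lambda))|=\frac{|W_f|^2}{\det Q^\vee}\,\vol(U(\lambda))\,r^3+O(r^2).
\]
If $|\cN(\theta(\lambda))|$ were a polynomial, then $\vol(U(\lambda))$ would be a constant multiple of its cubic part.

Let $(m_1,m_2,m_3)$ and $(a,b,c)$ be the coordinates of $\lambda$ and $\xi$ in the basis of fundamental coweights. Put $s=a+2b+c$ and $s_0=m_1+2m_2+m_3$. Then
\[
4(\varpi_1,\xi)=s+2a,\qquad 2(\varpi_2,\xi)=s,\qquad 4(\varpi_3,\xi)=s+2c .
\]
In the coordinates $(a,c,s)$, the chamber $C^+$ is given by $a,c\geq0$ and $a+c\leq s$. Its part with $s<s_0$ lies in $U(\lambda)$ and has volume $s_0^3/6$.

For $s=s_0+2t$ with $t\geq0$, put $p=\max\{m_1-t,0\}$ and $q=\max\{m_3-t,0\}$. The slice of $U(\lambda)$ at height $s$ is the part of the triangle where $a<p$ or $c<q$. Since $p+q\leq s$, its area is
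\[
\tfrac12s^2-\tfrac12(s-p-q)^2=sp+sq-\tfrac12p^2-\tfrac12q^2-pq .
\]
The first four terms integrate to polynomials in $m_1,m_2,m_3$. For the last one,
\[
\int_0^\infty pq\,dt=\tfrac12m^2M-\tfrac16m^3,\qquad m=\min\{m_1,m_3\},\quad M=\max\{m_1,m_3\}.
\]
Hence $\vol(U(\lambda))$ is given by two different polynomials on the cones $m_1\leq m_3$ and $m_1\geq m_3$. They differ by a non-zero multiple of $(m_1-m_3)^3$. So $|\cN(\theta(\lambda))|$ is not a polynomial.

Finally, suppose that $|[\theta(\lambda),\theta(\lambda')]|$ is a polynomial. By Theorem \ref{thmB}, the difference
\[
|\cI(\theta(\lambda'))|-|[\theta(\lambda),\theta(\lambda')]|
\]
then agrees with a polynomial $g(\lambda,\lambda')$. Fix $\lambda$. For all $\lambda'$ far enough from the walls of $C^+$, Corollary \ref{cor:criterion} shows that $\cI(\theta(\lambda'))$ contains the finite set $\cN(\theta(\lambda))$. For those $\lambda'$ we have $g(\lambda,\lambda')=|\cN(\theta(\lambda))|$. So the polynomial $g(\lambda,\cdot)$ is constant, and $|\cN(\theta(\lambda))|=g(\lambda,0)$ is a polynomial in $\lambda$. This is a contradiction.
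\end{proof}

\end{document}
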